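\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb}
\usepackage{url}

\newcommand{\comp}{\operatorname{comp}}
\newcommand{\atom}{\operatorname{atom}}
\newcommand{\sfac}{\operatorname{sfac}}
\newcommand{\lf}{\operatorname{lf}}
\newcommand{\sclrule}[4]{\par\smallskip\noindent\makebox[14ex][l]{\bfseries #1}$#2\;\Rightarrow_{\text{SCL}}\;#3$\par\noindent #4\par}

\begin{document}

\title{A Direct Proof that SCL(FOL) Simulates Non-Redundant Superposition Clause Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Direct Proof that SCL(FOL) Simulates Superposition}
\institute{}

\maketitle

\begin{abstract}
  We give a short proof of the theorem of Bromberger, Jain, and Weidenbach that a regular SCL(FOL) strategy simulates
  model-driven superposition on ground clauses without equality.
  The original proof maintains fourteen invariants, and the later proof by Bromberger, Desharnais, and Weidenbach
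  consists of ten refinement steps.
  Ours needs two invariants and no intermediate calculus.
  It rests on one observation: the value of an atom in the superposition model, the clause producing it,
  and the next superposition inference can be read off the least clauses falsified by the two values of that atom.
  The two calculi then perform the same resolution inferences in the same order and end with the same model or with a refutation.
\end{abstract}

\section{Introduction}

Superposition~\cite{BG94,BG01} and SCL, clause learning from simple models~\cite{FW19,BSW23},
are two ways of organizing resolution in first-order logic without equality.
Superposition fixes an ordering in advance and draws inferences on maximal literals.
SCL builds a trail of ground literals and resolves when the trail falsifies a clause.
On ground clauses, the completeness proof of superposition yields a strategy, called SUP-MO:
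construct a candidate model and perform the inference called for by the least clause that is false in it.

Bromberger, Jain, and Weidenbach~\cite{BJW23} showed that a regular SCL strategy simulates SUP-MO.
Their strategy walks through the clauses in an ordering that changes during the run,
and their proof checks fourteen invariants against seven kinds of rule sequences.
Bromberger, Desharnais, and Weidenbach~\cite{BDW25} later found a simpler strategy and proved a bisimulation,
verified in Isabelle~\cite{Des24}, by connecting the two calculi through ten refinement steps.

We prove the simulation directly.
Suppose that a trail $\Gamma$ assigns the atoms below $A$ as the candidate model does, and that it falsifies no clause.
Let $C$ be the least clause falsified by making $A$ false, and $D$ the least clause falsified by making $A$ true.
If there is no $C$, then $A$ is false in the model.
Otherwise SUP-MO factors $C$ until it produces $A$, and then resolves $\neg A$ out of $D$, if there is a $D$.
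Both chains of inferences have the same explanation:
each conclusion is smaller than the clause it came from and false under the same assignment, so it takes over the role of that clause.
The clauses added along the way mention $A$ and therefore leave the model below $A$ alone.
Hence there is no need to follow the model construction clause by clause.

For example, take ground atoms $P\prec Q$ and the clauses
\[
  (C_1)~\neg P\lor Q,\qquad (C_2)~Q\lor Q,\qquad (C_3)~\neg P\lor\neg Q,\qquad (C_4)~P\lor\neg Q\lor\neg Q.
\]
For $\Gamma=[\neg P]$ and $A=Q$ we get $C=C_2$ and $D=C_4$.
SUP-MO factors $C_2$ to $Q$ and then derives $P\lor\neg Q$ and $P$.
SCL propagates $Q$ from $C_2$, finds the conflict $C_4$, computes the same two resolvents, and learns $P$.

The theorem is due to~\cite{BJW23}, and its reading in both directions to~\cite{BDW25,Des24}.
Our strategy is, up to bookkeeping, the one of~\cite{BDW25,Des24}:
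from there we take the treatment of one atom at a time and the set that records implicitly factored clauses.
Resolving two clauses that fail at the two children of a node is the semantic tree argument of Kowalski and Hayes~\cite{KH69},
which Goubault-Larrecq and Jouannaud~\cite{GJ13} have related to the model construction of Bachmair and Ganzinger.
Mull, Pang, and Razborov~\cite{MPR22} compare CDCL under ordered decisions with ordered resolution,
in terms of proof size rather than individual inferences.
The contribution of this paper is the direct proof. It takes only definitions from these works.

Sec.~\ref{sec:prelim} states the two calculi on ground clauses.
Sec.~\ref{sec:sim} gives the invariants, Def.~\ref{def:sim}, the strategy, Def.~\ref{def:strat},
three lemmas, and the simulation result, Thm.~\ref{thm:main}.
As in~\cite{BJW23}, superposition is taken without selection.
The appendix contains every proof in full.

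\section{Preliminaries} \label{sec:prelim}

Clauses are finite multisets of ground literals, $\bot$ is the empty clause, and $\comp(L)$ is the complement of the literal $L$.
We write $j\cdot C$ for the disjunction of $j$ copies of a clause or literal $C$.
As in~\cite{BJW23}, the input is a set $N^0$ of ground clauses over finitely many atoms, with $\bot\notin N^0$.
Let $A_1\prec\dots\prec A_n$ be its atoms, listed in the ordering used by superposition.
All clauses below are built from these atoms.
Literals are ordered in the usual way,
\[
  A_1\prec\neg A_1\prec A_2\prec\neg A_2\prec\dots\prec A_n\prec\neg A_n,
\]
and clauses by the multiset extension, which is total and well-founded.
In particular, $C\prec D$ if $C$ has a smaller maximal literal than $D$, or has fewer copies of the same maximal literal.
A maximal literal is \emph{strictly maximal} if it occurs once.
A clause $C$ is \emph{redundant} with respect to $N$ if it is entailed by the clauses $X\in N$ with $X\preceq C$.

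A \emph{trail} $\Gamma$ is a sequence of literals with distinct atoms; these atoms are \emph{defined} in $\Gamma$.
We write $\Gamma L$ for $\Gamma$ extended by $L$.
A clause is \emph{true} in $\Gamma$ if one of its literals is in $\Gamma$,
and \emph{false} in $\Gamma$ if the complements of all its literals are.
A clause whose atoms are all defined is either true or false.
By $\lf(N,\Gamma)$ we denote the least clause of $N$ that is false in $\Gamma$, if there is one.
A set of atoms is read as the Herbrand interpretation that makes exactly these atoms true.

\paragraph{The SCL(FOL) Calculus:}
A state of SCL~\cite{BSW23,BJW23} is a tuple $(\Gamma;N^0;U;\beta;k;E)$.
Here $U$ is the set of learned clauses, $k$ is the number of decisions in $\Gamma$, and $E$ is $\top$ or a clause false in $\Gamma$.
The bound $\beta$ is chosen above all literals over $A_1,\dots,A_n$, so it never blocks a rule.
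We abbreviate the state to $(\Gamma;U;E)$. A run starts in $(\epsilon;\emptyset;\top)$.
A trail literal is annotated with a number if it is a decision, and with a clause if it is propagated.
On ground clauses all substitutions are trivial and the rules take the following form.

\sclrule{Propagate}{(\Gamma;U;\top)}{(\Gamma L^{C\lor L};U;\top)}
{if $C\lor j\cdot L\in N^0\cup U$ for some $j\geq 1$, $C$ is false in $\Gamma$, and $\atom(L)$ is undefined.}
\sclrule{Decide}{(\Gamma;U;\top)}{(\Gamma L^{k+1};U;\top)}
{if $\atom(L)$ is undefined and occurs in $N^0\cup U$.}
\sclrule{Conflict}{(\Gamma;U;\top)}{(\Gamma;U;D)}
{if $D\in N^0\cup U$ is false in $\Gamma$.}
\sclrule{Skip}{(\Gamma L;U;D)}{(\Gamma;U;D)}
{if $D$ is a clause that does not contain $\comp(L)$.}
\sclrule{Factorize}{(\Gamma;U;D\lor L\lor L)}{(\Gamma;U;D\lor L)}{}
\sclrule{Resolve}{(\Gamma L^{C\lor L};U;D\lor\comp(L))}{(\Gamma L^{C\lor L};U;D\lor C)}{}
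\sclrule{Backtrack}{(\Gamma\comp(L)^k;U;D\lor L)}{(\Gamma;U\cup\{D\lor L\};\top)}{}

\smallskip
Backtrack removes only the last decision, because no proper prefix of the trail falsifies $D\lor L$.
The rule printed in~\cite{BJW23} also asks that $D$ be of a decision level below $k$, which here means $L\notin D$.
The runs in that paper do not observe this condition:
one of its examples learns $\neg P(a)\lor\neg P(a)$, a clause that the condition excludes.
We state the rule as it is used there, and cover the stricter rule in Cor.~\ref{cor:strict}.

\begin{definition}[Regular Runs]
  An SCL run is \emph{regular} if Conflict is applied whenever it is applicable,
  and is never applicable directly after Decide.
\end{definition}

\paragraph{The Superposition Calculus:}
On ground clauses without equality there are two rules, each adding its conclusion to the current clause set.
\emph{Superposition Left} infers $D\lor C$ from $C\lor A$ and $D\lor\neg A$,
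where $A$ is strictly maximal in the first premise and $\neg A$ is maximal in the second.
\emph{Factoring} infers $C\lor A$ from $C\lor A\lor A$, where $A$ is maximal.
The result of exhaustive Factoring on $C$ is $\sfac(C)$.
Thus $\sfac(C)$ keeps one copy of a positive maximal literal, and $\sfac(C)=C$ if the maximal literal is negative.
We apply $\sfac$ to sets elementwise.

\begin{definition}[Superposition Model Operator] \label{def:model}
  For a clause set $N$ and $C\in N$, let $N_C$ be the union of the sets $\delta_D$ with $D\in N$ and $D\prec C$.
  If $C$ is false in $N_C$ and has a strictly maximal positive literal $A$, then $\delta_C=\{A\}$ and $C$ \emph{produces} $A$.
  Otherwise $\delta_C=\emptyset$. The \emph{candidate model} is $N_I=\bigcup_{C\in N}\delta_C$.
  The \emph{minimal false clause} of $N$ is the least $C\in N$ that is false in $N_C\cup\delta_C$.
\end{definition}

\begin{definition}[The Strategy SUP-MO]
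  SUP-MO stops if there is no minimal false clause or if that clause is $\bot$.
  If the maximal literal of the minimal false clause is positive, SUP-MO applies Factoring to it.
  If it is $\neg A$, SUP-MO applies Superposition Left to it and the clause that produces $A$.
\end{definition}

An atom is produced by at most one clause, so $N^0$ determines the run
$N^0\Rightarrow_{\text{SUP-MO}}N^1\Rightarrow_{\text{SUP-MO}}\cdots$.
The following property of the model operator is standard~\cite{BG01}; we prove it to keep the paper self-contained.

\begin{lemma}[Minimal False Clause] \label{lem:minfalse}
  A clause $C\in N$ has the same truth value in $N_C\cup\delta_C$ and in $N_I$.
  Hence the minimal false clause is the least clause of $N$ that is false in $N_I$.
\end{lemma}

\section{SCL Simulates Superposition} \label{sec:sim}

SCL does not store the factors that SUP-MO derives.
They matter nevertheless, because $\sfac(C)$ can be smaller than $C$ and may later be preferred to other clauses.
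We therefore annotate a state with a set $F\subseteq\sfac(N^0\cup U)$ of factors, initially empty,
and call $W=N^0\cup U\cup F$ its \emph{working set}.
The annotation only guides the choice of rules.

\begin{definition}[State Simulation] \label{def:sim}
  A trail $\Gamma=L_1\cdots L_m$ \emph{fits} a clause set $N$ if $\atom(L_j)=A_j$ and $L_j$ is true in $N_I$ for all $j\leq m$,
  and no clause of $N$ is false in $\Gamma$.
  A clause $Y$ \emph{covers} a clause $X$ if $Y\preceq X$ and every literal of $Y$ occurs in $X$.
  A state $(\Gamma;U;\top)_F$ \emph{simulates} $N$ if
  \begin{description}
    \item[(I1)] $\Gamma$ consists of decisions and fits $N$, and
    \item[(I2)] $W\subseteq N$ and every clause of $N$ is covered by a clause of $W$.
  \end{description}
\end{definition}

Invariant (I1) says that the trail is an initial part of the candidate model.
Invariant (I2) says that the clauses known only to superposition are never needed as least false clauses.
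The strategy works in rounds. It looks only at the annotated SCL state, not at the superposition run.

\begin{definition}[The Strategy SCL-MO] \label{def:strat}
  In a state $(\Gamma;U;\top)_F$, let $A$ be the least atom undefined in $\Gamma$, and let
  \[
    C=\lf(W,\Gamma\neg A),\qquad D=\lf(W,\Gamma A).
  \]
  One \emph{round} of SCL-MO is the following.
  \begin{description}
    \item[(1)] If $C$ does not exist, decide $\neg A$.
    \item[(2a)] If $C$ exists and $D$ does not, add $\sfac(C)$ to $F$ and decide $A$.
    \item[(2b)] If both exist, add $\sfac(C)$ to $F$, propagate $A$ with the annotation $\sfac(C)$, and apply Conflict to $D$.
      Apply Resolve until $\neg A$ has disappeared, and call the result $R$.
      Apply Skip as long as possible, and then Backtrack unless $R=\bot$.
  \end{description}
  The strategy stops when a round ends with all atoms defined or with $R=\bot$.
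\end{definition}

The inclusion $F\subseteq\sfac(N^0\cup U)$ is preserved, because $C\in W$ and $\sfac$ is idempotent.

\begin{example}
  On the clauses $C_1,\dots,C_4$ from the introduction, SCL-MO takes five rounds.
  The last column lists the complete SUP-MO run.
  \[
  \setlength{\arraycolsep}{6pt}
  \begin{array}{cccccll}
    \Gamma & A & C & D & \text{case} & \text{SCL-MO} & \text{SUP-MO infers}\\ \hline
    \epsilon & P & - & - & \text{(1)} & \text{decides }\neg P & \\
    \neg P & Q & C_2 & C_4 & \text{(2b)} & \text{learns }P & Q,\; P\lor\neg Q,\; P\\
    \epsilon & P & P & - & \text{(2a)} & \text{decides }P & \\
    P & Q & Q & C_3 & \text{(2b)} & \text{learns }\neg P & \neg P\\
    \epsilon & P & P & \neg P & \text{(2b)} & \text{derives }\bot & \bot
  \end{array}
  \]
  The fourth round shows the purpose of $F$.
  The factor $Q$ from the second round is smaller than $C_1$ and produces $Q$.
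  Without it, SCL would propagate from $C_1$ and learn $\neg P\lor\neg P$, which SUP-MO does not infer.
\end{example}

Everything we need to know about the model operator is collected in the next lemma, which does not mention the rules of either calculus.

\begin{lemma}[Fitting Trails] \label{lem:fit}
  Let $\Gamma$ fit $N$. In (b) and (c), let $A$ be the least atom undefined in $\Gamma$.
  \begin{description}
    \item[(a)] Every prefix of $\Gamma$ fits $N$.
      Moreover, $\Gamma$ still fits after adding to $N$ clauses that each contain an atom undefined in $\Gamma$.
    \item[(b)] $A\in N_I$ iff $\lf(N,\Gamma\neg A)$ exists and contains $A$ exactly once. In that case this clause produces $A$.
    \item[(c)] Let $L\in\{A,\neg A\}$ be true in $N_I$.
      If $\lf(N,\Gamma L)$ exists, it is the minimal false clause of $N$. Otherwise $\Gamma L$ fits $N$.
  \end{description}
\end{lemma}

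With it, one round can be compared directly with a block of SUP-MO steps.

\begin{lemma}[Rounds Preserve Simulation] \label{lem:round}
  Let $(\Gamma;U;\top)_F$ simulate $N$ and let some atom be undefined in $\Gamma$.
  Then the round of Def.~\ref{def:strat} is a valid sequence of SCL rule applications,
  and $N\Rightarrow^*_{\textup{SUP-MO}}N'$ by the following steps:
  \begin{itemize}
    \item in case (1), none;
    \item in cases (2a) and (2b), the Factoring steps that lead from $C$ to $\sfac(C)$;
    \item then, in case (2b), Superposition Left steps with the same premises and conclusions as the Resolve steps of the round.
  \end{itemize}
  Either the round ends in $(\epsilon;U;\bot)$ and $\bot\in N'$, or it ends in a state that simulates $N'$.
\end{lemma}

The simulation theorem follows by induction on the rounds.

\begin{theorem}[SCL Simulates SUP-MO] \label{thm:main}
  The SCL-MO run on $N^0$ is a finite regular SCL run, and it learns only non-redundant clauses.
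  Let $S_0$ be its start state and $S_1,\dots,S_r$ the states at the ends of its rounds.
  The SUP-MO run on $N^0$ ends in some set $N^s$, and there are indices $0=i_0\leq i_1\leq\dots\leq i_r=s$ with the following properties.
  \begin{description}
    \item[(i)] Each $S_t$ simulates $N^{i_t}$, except for a final state $(\epsilon;U;\bot)$.
      The SUP-MO steps from $N^{i_{t-1}}$ to $N^{i_t}$ are those that Lem.~\ref{lem:round} assigns to round $t$.
    \item[(ii)] The Resolve steps of the one run and the Superposition Left steps of the other are the same inferences, in the same order.
      The learned clauses are exactly those non-empty conclusions in which the resolved atom no longer occurs.
    \item[(iii)] Either $S_r=(\epsilon;U;\bot)$, $\bot\in N^s$, and $N^0$ is unsatisfiable,
      or the trail of $S_r$ defines all atoms, agrees with $N^s_I$, and satisfies $N^s\supseteq N^0$.
  \end{description}
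\end{theorem}

The correspondence can be read in both directions:
every round has its block of SUP-MO steps, and every SUP-MO step lies in exactly one block.

The further information carried by the invariants of~\cite{BJW23} can be read off as well.
By (I2), every clause of SCL is a clause of superposition,
and every clause of superposition is entailed by a clause that is no larger and lies in $N^0\cup U$ or in $\sfac(N^0\cup U)$.
By (i), a clause of superposition with a positive maximal literal has the same $\sfac$ as a clause of $N^0\cup U$,
since the resolvents that are not learned have a negative maximal literal.
By (ii), each conflict clause is a minimal false clause, and it is resolved with the clause producing the propagated atom.
By (I1), the trail satisfies every clause whose atoms it defines.
Finally, by (I2) and Lem.~\ref{lem:fit}(b), applied to prefixes, each positive trail literal is produced by a clause of $\sfac(N^0\cup U)$.

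Under the stricter Backtrack rule, a clause such as $\neg P\lor\neg P$ cannot be learned at all, so equality of clauses is too much to ask.
Nothing else is lost.

\begin{corollary}[Strict Backtracking] \label{cor:strict}
  Suppose that Backtrack also requires $L\notin D$.
  Then there is a regular SCL run that passes through the trails of $S_0,\dots,S_r$, has the same outcome,
  and learns the same clauses in the same order, up to duplicate literals.
\end{corollary}

\section{Conclusion}

We have proved that a regular SCL strategy performs exactly the resolution inferences of model-driven superposition on ground clauses.
The proof shows where the agreement comes from:
at each atom, both calculi act on the least clause that fails when the atom is false and the least clause that fails when it is true.
Phrasing the invariant in terms of atoms removes the clause pointer and the changing clause ordering of~\cite{BJW23}.
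Treating a whole chain of inferences at once removes the intermediate calculi of~\cite{BDW25}.
Termination of both strategies comes out of the same argument.

Unlike the proof of~\cite{BDW25,Des24}, ours has not been checked by machine.
Like the theorem of~\cite{BJW23}, it concerns ground clauses without selection.
Whether an equally short argument exists for selection or for non-ground clauses is left open.

\section*{Appendix}

\subsection*{Lemma~\ref{lem:minfalse} (Minimal False Clause)}

\begin{proof}
  The two interpretations can differ on an atom $B$ of $C$ only if $B$ is produced by a clause $D\succ C$.
  Since $B$ is strictly maximal in $D$ and $C\prec D$, it is then also a strictly maximal positive literal of $C$.
  So $C$ is true in $N_C$ or produces $B$, and in both cases it is true in $N_C\cup\delta_C$.
  It is true in $N_I$ because $B\in N_I$. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:fit} (Fitting Trails)}

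\begin{proof}
  (a) The claim on prefixes is immediate.
  The clauses whose atoms are all defined in $\Gamma$ are smaller than all other clauses, and only they can produce a defined atom.
  Adding other clauses therefore does not change $N_I$ on the defined atoms, and no added clause is false in $\Gamma$.

  (b) Let $X\in N$ have the maximal literal $A$.
  Every atom of $N_I$ below $A$ is produced before $X$, and no atom above $A$ is.
  So $N_X$ consists of the positive literals of $\Gamma$, together with $A$ if a smaller clause has produced $A$.
  Hence $X$ produces $A$ iff it contains $A$ once, is false in $\Gamma\neg A$, and no smaller clause produces $A$.
  Now every clause of $N$ that is false in $\Gamma\neg A$ has the maximal literal $A$, because it is not false in $\Gamma$.
  Among these clauses, those with one copy of $A$ come first. The claim follows.

  (c) All literals of $\Gamma L$ are true in $N_I$. So $\Gamma L$ fits $N$ if it falsifies no clause of $N$.
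  Otherwise $X=\lf(N,\Gamma L)$ is false in $N_I$.
  A smaller clause of $N$ has only atoms defined in $\Gamma L$ and is not false there.
  It is therefore true in $\Gamma L$, and so in $N_I$.
  By Lem.~\ref{lem:minfalse}, $X$ is the minimal false clause. \qed
\end{proof}

\subsection*{Lemma~\ref{lem:round} (Rounds Preserve Simulation)}

\begin{proof}
  The letters (a), (b), (c) refer to Lem.~\ref{lem:fit}.
  By (I2), $\lf(W,\Delta)$ and $\lf(N,\Delta)$ agree for every trail $\Delta$, including their existence.
  Indeed, $W\subseteq N$, and a clause of $W$ that covers $\lf(N,\Delta)$ is false in $\Delta$ and no larger, hence equal to it.
  So $C=\lf(N,\Gamma\neg A)$ and $D=\lf(N,\Gamma A)$.
  No clause of $N$ is false in $\Gamma$, so these clauses, if they exist, have the form
  \[
    C=C'\lor p\cdot A,\qquad D=D'\lor q\cdot\neg A,
  \]
  where $p,q\geq 1$ and $C',D'$ are false in $\Gamma$. All literals of $C'$ and $D'$ are smaller than $A$.

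  \smallskip\noindent\emph{Case (1).}
  By (b), $\neg A$ is true in $N_I$, and by (c), $\Gamma\neg A$ fits $N$. Take $N'=N$.

  \smallskip\noindent\emph{Factoring in cases (2a) and (2b).}
  For $0\leq j<p$ put
  \[
    C_j=C'\lor(p-j)\cdot A,\qquad M_j=N\cup\{C_1,\dots,C_j\}.
  \]
  The clauses $C_j$ contain $A$, so $\Gamma$ fits $M_j$ by (a).
  They are false in $\Gamma\neg A$ and decrease with $j$, so $C_j=\lf(M_j,\Gamma\neg A)$.
  If $j<p-1$, then $\neg A$ is true in the candidate model of $M_j$ by (b), and $C_j$ is the minimal false clause by (c).
  SUP-MO therefore factors $C_j$ and moves to $M_{j+1}$.
  It reaches $M=M_{p-1}$, where $C_{p-1}=\sfac(C)$ produces $A$ by (b).
  This clause enters the working set and covers every $C_j$, so (I2) holds for $M$.
  No $C_j$ is false in $\Gamma A$, so $\lf(M,\Gamma A)$ agrees with $\lf(N,\Gamma A)$.

  \smallskip\noindent\emph{Case (2a).}
  By (c), $\Gamma A$ fits $M$. Take $N'=M$.

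  \smallskip\noindent\emph{Case (2b).}
  For $0\leq j\leq q$ put
  \[
    D_j=D'\lor j\cdot C'\lor(q-j)\cdot\neg A,\qquad M'_j=M\cup\{D_1,\dots,D_j\}.
  \]
  Let $j<q$. The clauses $D_1,\dots,D_j$ contain $\neg A$.
  So $\Gamma$ fits $M'_j$ by (a), and $\lf(M'_j,\Gamma\neg A)$ is still $\sfac(C)$, which produces $A$ by (b).
  The clauses $D_j$ are false in $\Gamma A$ and decrease with $j$, so $D_j=\lf(M'_j,\Gamma A)$.
  By (c), this is the minimal false clause.
  SUP-MO therefore applies Superposition Left to $\sfac(C)$ and $D_j$ and moves to $M'_{j+1}$. Take $N'=M'_q$.

  On the SCL side, $\sfac(C)=C'\lor A$ lies in $\sfac(N^0\cup U)$, so Propagate applies.
  The clause $D\in W$ lies in $N^0\cup U$, because $\sfac$ changes only clauses with a positive maximal literal.
  So Conflict applies, and Resolve computes $D_1,\dots,D_q=R$ from the same premises as SUP-MO.
  The clause $R=D'\lor q\cdot C'$ belongs to $N'$ and is false in $\Gamma$.
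  If $R=\bot$, then Skip empties the trail and we are done.

  Otherwise write $\Gamma=\Gamma_0K\Gamma_1$, where $K$ is the last literal whose complement occurs in $R$.
  Skip removes $A$ and $\Gamma_1$. Since $K$ is a decision, Backtrack applies and yields $(\Gamma_0;U\cup\{R\};\top)$.
  Each of $D_1,\dots,D_q$ contains $A$ or $\atom(K)$ as an atom, and both are undefined in $\Gamma_0$.
  So $\Gamma_0$ fits $N'$ by (a), which gives (I1).
  The learned clause $R$ covers each of $D_1,\dots,D_q$, which gives (I2). \qed
\end{proof}

\subsection*{Theorem~\ref{thm:main} (SCL Simulates SUP-MO)}

\begin{proof}
  The start state simulates $N^0$, because $W=N^0$ and $\bot\notin N^0$.
  Induction with Lem.~\ref{lem:round} shows that all rounds can be carried out, and provides indices $i_t$ satisfying (i).

  Consider a round that starts with trail $\Gamma$ and learns $R$.
  Then $R$ is false in $\Gamma$, while by (I1) and (I2) no clause of $N^0\cup U$ is.
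  The clauses $X\preceq R$ of $N^0\cup U$ have only defined atoms and are thus true in $\Gamma$, so $R$ is not redundant.
  Moreover, the set of literals of $R$ differs from that of every clause learned earlier.
  There are finitely many such sets, so case (2b) occurs finitely often.
  Every other round lengthens the trail. Hence the run has a last state $S_r$.

  Conflict can apply only in a state whose last component is $\top$,
  that is, in one of the $S_t$ or directly after Propagate.
  In the former, it is not applicable by (I1) and (I2). In the latter, it is applied.
  Every Decide step ends in one of the $S_t$. So the run is regular.

  If $S_r=(\epsilon;U;\bot)$, then $\bot\in N^{i_r}$, and $N^0$ is unsatisfiable because both superposition rules are sound.
  Otherwise the trail of $S_r$ defines all atoms and fits $N^{i_r}$.
  It then agrees with the candidate model and makes every clause of $N^{i_r}$ true,
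  so by Lem.~\ref{lem:minfalse} there is no minimal false clause.
  In both cases SUP-MO stops at $N^{i_r}$. This proves $i_r=s$ and (iii).
  The blocks in (i) thus exhaust the SUP-MO run, and (ii) follows from their description in Lem.~\ref{lem:round}. \qed
\end{proof}

\subsection*{Corollary~\ref{cor:strict} (Strict Backtracking)}

\begin{proof}
  Keep the sets $U$ and $F$ of the SCL-MO run as an annotation, make the same choices,
  and apply Factorize exhaustively before each Backtrack. The condition $L\notin D$ then holds.
  By induction on the rounds, each learned clause has the same set of literals as its counterpart in the SCL-MO run.
  Indeed, the applicability of Propagate, Decide, Conflict, and Skip depends only on these sets.
  Resolving until $\neg A$ has disappeared leaves exactly the literals of $C'$ and $D'$, whatever their multiplicities,
  and Factorize does not change a set of literals.
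  The same trails therefore falsify corresponding clauses, so regularity and the outcome carry over. \qed
\end{proof}

\end{document}
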